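\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fr}{\sigma^{\mathrm{fr}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\orb}{\chi_{\mathrm{orb}}}

\begin{document}

\title[Liberation rate function and free mutual information]{The rate function of the matrix liberation process is not Voiculescu's free mutual information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
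Ueda derived a free mutual information $i^{**}$ from the large deviation upper bound for the matrix liberation process, and asked whether it equals Voiculescu's $i^*$. We prove that $i^{**}\le i^*$ always holds and that equality fails generically. For any two diffuse algebras, every coupling with $i^{**}<c$ is a limit of couplings that have $i^{**}\le c$ and $i^*=+\infty$ and generate an algebra with property $\Gamma$. We also prove that the underlying rate function does not depend on the initial state. Finally, we show that for non-hyperfinite initial data the matrix liberation process need not satisfy a large deviation principle with any rate function.
\end{abstract}

\section{Introduction}

This paper determines the relation between two microstate-free versions of mutual information in free probability. One is Voiculescu's $i^*$. The other is the quantity $i^{**}$ that Ueda obtained from the matrix liberation process.

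Voiculescu \cite{V} defined $i^*$ by integrating a Fisher information along the liberation process, which deforms given subalgebras into freely independent ones by free unitary Brownian motions. A microstate counterpart, the orbital free entropy $\orb$, was introduced in \cite{HMU,Urev}. To connect the two, Ueda \cite{U1} proved a large deviation upper bound for a matrix model of the liberation process, following Biane, Capitaine and Guionnet \cite{BCG}. In \cite{U2} he contracted its rate function at time $\infty$. The result is a functional $\cJ_{\sigma_0}$, depending on an initial state $\sigma_0$, and a variant $\cJ_{\sigma_0,\infty}$, which defines $i^{**}$. He proved that $\orb\le -i^{**}$ and that $i^{**}$ vanishes exactly at free independence.

The last step of that program is to identify the rate function with $i^*$. It is question (Q2) of \cite[Remark 4.4]{U2}, and \cite[subsection 6.7]{U2} singles out $i^*=i^{**}$ as an important question. The same subsection asks whether $\cJ_{\sigma_0}$ and $\cJ_{\sigma_0,\infty}$ are independent of $\sigma_0$. Later work \cite{U3} gives a stochastic description of the rate function of unitary Brownian motion and a weak lower bound. In the self-adjoint setting, OpenAI \cite{OA} recently separated the microstate and microstate-free free entropies at finite values; see also Jekel \cite{J2}. That separation rests on a volume estimate for matrices, and so does not decide between two quantities that are both microstate-free.

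We answer these questions. Here a \emph{coupling} is a joint distribution of given tracial $W^*$-algebras.
\begin{itemize}
\item[(A)] $\cJ_{\sigma_0}=\cJ_{\sigma_0,\infty}=i^{**}$ for every initial coupling $\sigma_0$ (Theorem \ref{T:A}).
\item[(B)] $i^{**}\le i^*$ (Theorem \ref{T:B}).
\item[(C)] For any two diffuse algebras, every coupling with $i^{**}<c$ is a limit of couplings that have $i^{**}\le c$ and $i^*=+\infty$ and generate an algebra with property $\Gamma$ (Theorem \ref{T:C}). Even for Connes-embeddable couplings of finite-dimensional abelian algebras, $i^{**}$ can be arbitrarily small while $i^*$ is arbitrarily large (Corollary \ref{C:fd}).
\item[(D)] For couplings of an embeddable algebra with itself, the orbital free entropy is independent of the approximating matrices if and only if the algebra is hyperfinite. If it is not hyperfinite, there are initial matrices for which no large deviation principle holds, whatever the rate function (Theorem \ref{T:D}).
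\end{itemize}

The main result is (C), and its mechanism is simple. Let $g_1,g_2,g_3$ be free Haar unitaries. Then $a=\mathrm{diag}(g_2,g_3)$ and $d=\mathrm{diag}(g_1,g_2)$ are free Haar unitaries too, so their distribution does not see that they are diagonal. Now conjugate $a$ by a $2\times2$ rotation of small angle $\eta$. Performed during a time $\varepsilon$, this costs only $\eta^2/(2\varepsilon)$ in the rate function. However, the entry $g_2$ shared by $a$ and $d$ now allows one to recover the symmetry $\mathrm{diag}(-1,1)$ exactly, by an ergodic average, after any amount of liberation. This symmetry almost commutes with both algebras, which forces the Fisher information to be large.

Several ideas come from earlier work. An almost commuting block structure is also the basis of \cite{OA,J2}. There it lowers a microstate entropy, whereas here it is introduced at the last moment and detected by $i^*$. The proof of (A) uses a free version of coupling by change of measure \cite{ATW}, which plays the part of the Li--Yau estimate in \cite[section 2]{U2}. The proof of (B) is by time reversal, in the spirit of the Brownian bridge arguments of \cite{CG,BCG} and of Dabrowski \cite{D}. Statement (D) rests on a variant of Jung's theorem \cite{Ju}; see also \cite{AK}.

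Two problems are not settled here. We do not decide whether a full large deviation principle holds for hyperfinite initial data; this is the orbital form of the problem of $\limsup$ versus $\liminf$ in free entropy (see \cite{J1} for a principle along ultrafilters). Nor do we decide whether $\orb(\sigma\,|\,\Xi)$ is independent of $\Xi$ under the stronger constraint that $\Xi$ converges jointly to $\sigma$ itself.

The contents are as follows. In section 2, we will express the rate function as the energy of a drift. In section 3, we will show how to concatenate and rotate processes, and deduce (A). Section 4 treats time reversal and (B). Section 5 is devoted to (C), and section 6 to (D).

\subsection*{Glossary}
\begin{itemize}
\item All traces are normalized and denoted by $\tau$, and $\ii=\sqrt{-1}$. For a tuple $b$ we put $\|b\|_2^2=\sum_k\|b_k\|_2^2$. The trace-preserving conditional expectation onto $\cN$ is $E_\cN$.
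\item $u(t)=(u_k(t))_{k=1}^n$ and $v(t)=(v_k(t))_{k=1}^n$ denote free families of left-increment free unitary Brownian motions \cite{Bi}, always free from the objects introduced before them. We have $\tau(v_k(t))=e^{-t/2}$, and hence $\|v_k(t)-1\|_2\le\sqrt t$.
\item We will use the following standard fact.
\begin{itemize}
\item[(F)] If $v$ is free from $\cM$ and $w_k\in\cM$ are unitaries, then $(w_kv_kw_k^*)_k$ has the same joint distribution with $\cM$ as $(v_k)_k$.
\end{itemize}
\end{itemize}

\section{The rate function revisited}

\subsection{Couplings}
Fix tracial $W^*$-algebras $\cA_1,\dots,\cA_{n+1}$ with separable preduals. By \cite[Corollary 6.5, Proposition 6.12]{U2}, working with $W^*$-algebras rather than with generators does not change the functionals below. Let $\mathfrak A$ be the universal free product $C^*$-algebra of the $\cA_k$, and $\fP\subset\mathfrak A$ their algebraic free product.

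A \emph{coupling} is a tracial state on $\mathfrak A$ that restricts to the given trace on each $\cA_k$. The couplings form a compact metrizable space in the weak$^*$ topology, and $\fr$ denotes the free one. We write $\rho\sim\sigma$ when $\rho=(\rho_k)$ is a family of embeddings of the $\cA_k$ into a tracial $W^*$-algebra with joint distribution $\sigma$.

For unitaries $w=(w_k)_{k=1}^n$, the family $\Ad w\circ\rho$ is obtained by conjugating $\rho_k$ by $w_k$ for $k\le n$ and leaving $\rho_{n+1}$ unchanged. If $\rho\sim\sigma$, let $L_t\sigma$ be the distribution of $\Ad v(t)\circ\rho$. The maps $L_t$ are continuous, $L_sL_t=L_{s+t}$, and $L_t\fr=\fr$.

\subsection{Processes and the functionals}
A \emph{process} in $(\cM,\tau)$ is a family of unital $*$-homomorphisms $\rho_{t,k}:\cA_k\to\cM$, $t\geq0$, such that each $t\mapsto\rho_{t,k}(a)$ is $L^2$-continuous. The distributions $\varphi$ of processes are the continuous tracial states of \cite[subsection 6.3]{U2}.

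Let $\fP(\mathbb R_+)$ be the algebraic free product of copies of the $\cA_k$ indexed by $t\ge0$. Its letters are written $a[t]$. Put $\tilde\cM=\cM*W^*(v)$. Define $*$-homomorphisms $\Lambda^s:\fP(\mathbb R_+)\to\tilde\cM$ by
\[
\Lambda^s(a[t])=\begin{cases}
v_k(t-s)\rho_{s,k}(a)v_k(t-s)^* & (a\in\cA_k,\ k\le n,\ t>s),\\
\rho_{t,k}(a)&(a\in\cA_k,\text{ otherwise}),
\end{cases}
\]
and put $\varphi^s=\tau\circ\Lambda^s$ and $\varphi^\infty=\varphi$. Thus $\varphi^s$ follows the process up to time $s$ and is freely liberated afterwards.

For a self-adjoint $b\in L^2(\cM)^n$, let $\partial_{s,b}:\fP(\mathbb R_+)\to L^2(\tilde\cM)$ be the derivation along $\Lambda^s$ given by
\begin{equation}\label{E:der}
\partial_{s,b}(a[t])=v_k(t-s)\,\ii[b_k,\rho_{s,k}(a)]\,v_k(t-s)^*\qquad(a\in\cA_k,\ k\le n,\ t>s),
\end{equation}
and zero on all other letters. By traciality,
\begin{equation}\label{E:G}
\tau(\partial_{s,b}P)=\sum_{k=1}^n\tau(b_k\,G_s^kP),\qquad G^k_sP:=-\ii\,E_\cM(\Lambda^s\nabla_s^{(k)}P),
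\end{equation}
where $\nabla_s^{(k)}$ is the cyclic derivative of \cite[subsection 6.2]{U2}. (The finitely many $s$ that occur as times in $P$ play no role.) Since $v$ is free from $\cM$, the element $G_s^kP$ lies in the algebra generated by the process, and it does not change when $\cM$ is enlarged. The function $s\mapsto G_sP$ is piecewise $L^2$-continuous and compactly supported, and it is self-adjoint when $P$ is.

For a coupling $\sigma_0$, let $\sigma_0^{\mathrm{lib}}$ be the distribution of the process $\Ad u(t)\circ\rho$ with $\rho\sim\sigma_0$. Ueda's functionals \cite[subsection 6.4]{U2} are
\[
\cI_{\sigma_0}(\varphi)=\sup_{P=P^*,\ t\ge0}\Big\{\varphi^t(P)-\sigma_0^{\mathrm{lib}}(P)-\frac12\int_0^t\|G_sP\|_2^2\,ds\Big\}
\]
and $\cI_{\sigma_0,\infty}(\varphi)\le\cI_{\sigma_0}(\varphi)$, which is the same supremum with $t=\infty$ only. Next,
\[
\cJ_{\sigma_0}(\sigma)=\sup_{O\ni\sigma}\ \limsup_{T\to\infty}\ \inf\{\cI_{\sigma_0}(\varphi)\mid\text{the distribution of $\rho_T$ lies in $O$}\},
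\]
where $O$ runs over the open neighborhoods of $\sigma$. The functional $\cJ_{\sigma_0,\infty}$ is defined in the same way from $\cI_{\sigma_0,\infty}$. Finally, $i^{**}(\sigma):=\cJ_{\sigma,\infty}(\sigma)$.

\subsection{Drifts}

\begin{definition}{\rm
Suppose that every $\rho_{t,k}$ preserves the trace and that $\rho_{t,n+1}$ does not depend on $t$. A \emph{drift} of the process is a self-adjoint $b\in L^2(\mathbb R_+;L^2(\cM)^n)$ such that
\begin{equation}\label{E:D}
\varphi^t(P)-\varphi^0(P)=\int_0^t\tau(\partial_{s,b(s)}P)\,ds
\end{equation}
for all $P\in\fP(\mathbb R_+)$ and $t\ge0$. We abbreviate $\partial_{s,b(s)}$ to $\partial_s$. No adaptedness is required of $b$.}
\end{definition}

The process $\Ad u(t)\circ\rho$ has drift $0$, because its $\varphi^s$ does not depend on $s$.

The equality $\cI_{\sigma_0}=\cI_{\sigma_0,\infty}$ was announced in \cite{U2} under the assumption that $\cI_{\sigma_0}$ is finite; compare \cite[section 3]{U3}. We need it without that assumption.

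\begin{proposition}\label{P:energy}
If $\rho_0\sim\sigma_0$ and the process has a drift, then
\[
\cI_{\sigma_0}(\varphi)=\cI_{\sigma_0,\infty}(\varphi)=\min_b\ \frac12\int_0^\infty\|b(s)\|_2^2\,ds,
\]
the minimum being over all drifts. Otherwise both functionals equal $+\infty$.
\end{proposition}
\begin{proof}
Suppose that $\rho_0\sim\sigma_0$ and that $b$ is a drift. Then $\varphi^0=\sigma_0^{\mathrm{lib}}$, and \eqref{E:G}, \eqref{E:D} give $\cI_{\sigma_0}(\varphi)\le\frac12\int\|b\|_2^2$. It therefore suffices to assume $I:=\cI_{\sigma_0,\infty}(\varphi)<\infty$, and to show that $\rho_0\sim\sigma_0$ and that there is a drift with $\frac12\int\|b\|_2^2\le I$.

Replacing $P$ by its real multiples, we get
\[
|\varphi(P)-\sigma_0^{\mathrm{lib}}(P)|^2\le 2I\int_0^\infty\|G_sP\|_2^2\,ds\qquad(P=P^*).
\]
The right side vanishes if $P$ is a single letter, or if $P$ involves only letters of time $0$ and letters from $\cA_{n+1}$. Hence the $\rho_{t,k}$ preserve traces, $\rho_{t,n+1}$ is constant, $\rho_0\sim\sigma_0$, and $\varphi^0=\sigma_0^{\mathrm{lib}}$. The Riesz theorem now yields a self-adjoint $b$ with $\frac12\int\|b\|_2^2\le I$ for which \eqref{E:D} holds at $t=\infty$.

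We prove \eqref{E:D} for finite $t$ by induction on the length of a word $P=a_1[t_1]\cdots a_m[t_m]$, where $a_l\in\cA_{k_l}$. Fix $t$ and put $Q=a_1[t_1\wedge t]\cdots a_m[t_m\wedge t]$. For $V\subseteq\{1,\dots,m\}$, let $Q_V$ be the corresponding subword. For $s<t$ put
\[
g_l=v_{k_l}(t_l-s)v_{k_l}(t-s)^*\quad\text{if $k_l\le n$ and $t_l>t$},
\]
and $g_l=1$ otherwise. Both $\Lambda^s(a_l[t_l])$ and $\partial_s(a_l[t_l])$ are obtained from the corresponding expressions for $a_l[t_l\wedge t]$ by conjugating with $g_l$. The family $(g_l)$ is free from $\cM\vee\{v(r)\mid r\le t-s\}$, and its distribution does not depend on $s$. By the formula for mixed moments of free families \cite[Theorem 14.4]{NS}, there are constants $c_\pi$, indexed by the non-crossing partitions and independent of $s$, such that
\begin{align*}
\varphi^s(P)&=\sum_\pi c_\pi\prod_{V\in\pi}\varphi^s(Q_V),\\
\tau(\partial_sP)&=\sum_\pi c_\pi\sum_{V\in\pi}\tau(\partial_sQ_V)\prod_{V'\in\pi,\,V'\ne V}\varphi^s(Q_{V'}).
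\end{align*}
The first identity also holds at $s=t$.

If $\pi$ has at least two blocks, the induction hypothesis and the product rule show that its terms satisfy \eqref{E:D}. The term of the one-block partition is a multiple of $\varphi^s(Q)$. Since $\varphi^t(Q)=\varphi(Q)$ and $\partial_sQ=0$ for $s>t$, the identity \eqref{E:D} for $Q$ at time $t$ is the one already known at time $\infty$. This completes the induction.
\end{proof}

\section{Independence of the initial state}

\subsection{Adjoining constants}
Let $\rho$ be a process in $\cM$ with drift $b$, and let $\cN\subseteq\cM$ be a $W^*$-subalgebra. We extend $\Lambda^s$, $\varphi^s$ and $\partial_s$ to the algebraic free product $\fP(\mathbb R_+)*\cN$ by $\Lambda^sc=c$ and $\partial_sc=0$ for $c\in\cN$. Both sides of \eqref{E:D} are invariant under cyclic permutations of a word.

Call a path $c(s)\in\cN$ \emph{regular} if it is bounded in operator norm and is the indefinite integral of a locally integrable $L^2(\cN)$-valued function $\dot c$. Products of regular paths are regular and obey the Leibniz rule.

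\begin{lemma}\label{L:prod}
Fix $P_1,\dots,P_m\in\fP(\mathbb R_+)*\cN$, and suppose that \eqref{E:D} holds for $c_1P_1\cdots c_mP_m$ for all $c_j\in\cN$. Let $c_j(s)$ be regular paths and $W_s=c_1(s)P_1\cdots c_m(s)P_m$. Then $s\mapsto\varphi^s(W_s)$ is locally absolutely continuous, with derivative
\[
\tau(\partial_sW_s)+\tau(\Lambda^s\dot W_s).
\]
Here $\dot W_s$ is computed by the Leibniz rule.
\end{lemma}
\begin{proof}
On each interval $[s,s']$ of a partition of $[0,t]$, write
\[
\varphi^{s'}(W_{s'})-\varphi^s(W_s)=\int_s^{s'}\tau(\partial_rW_s)\,dr+\varphi^{s'}(W_{s'}-W_s),
\]
and telescope the last term in the coefficients. The result is a finite sum of integrals of $\tau(b_k(r)Y)$ and $\tau(\dot c_j(r)Y)$, where the elements $Y$ are uniformly bounded. As the mesh tends to $0$, each $Y$ converges in $L^2$ to the same expression evaluated at time $r$. Dominated convergence gives the claim.
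\end{proof}

\begin{lemma}\label{L:amalg}
Let $\rho$ be a process in $\cM$ with drift $b$, and let $\cM_0$ be generated by $\rho_0$. Let $\cN\supseteq\cM_0$ be any tracial $W^*$-algebra, and regard $\rho$ as a process in $\cM*_{\cM_0}\cN$. Then \eqref{E:D} holds for all $P\in\fP(\mathbb R_+)*\cN$.
\end{lemma}
\begin{proof}
Letters of time $0$ behave as constants. By the Kaplansky density theorem, \eqref{E:D} therefore holds on $\fP_0:=\fP(\mathbb R_+)*\cM_0$. Write $E_0=E_{\cM_0}$. Applying \eqref{E:D} to $cP$ with $c\in\cM_0$ and $P\in\fP_0$, we see that $s\mapsto E_0(\Lambda^sP)$ is a regular path with derivative $E_0(\partial_sP)$. Note also that $\cN$ and $\cM*W^*(v)$ are free over $\cM_0$.

We prove \eqref{E:D} for $W=c_1P_1\cdots c_mP_m$, with $c_j\in\cN$ and $P_j\in\fP_0$, by induction on $m$. We may assume $E_0(c_j)=0$ for all $j$, since a coefficient from $\cM_0$ can be absorbed into its neighbors. If $m=1$, both sides vanish.

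Let $m\ge2$, and put
\[
e_j(s)=E_0(\Lambda^sP_j),\qquad W_s=c_1(P_1-e_1(s))\cdots c_m(P_m-e_m(s)).
\]
Freeness over $\cM_0$ gives $\varphi^s(W_s)=0$. It also gives
\[
\tau(\partial_sW_s)+\tau(\Lambda^s\dot W_s)=0,
\]
because the $j$th term on the left is obtained from $\Lambda^sW_s$ by replacing its $j$th bracket with $\partial_sP_j-\dot e_j(s)$, which is again annihilated by $E_0$.

Up to cyclic permutations, $W-W_s$ is a linear combination of words with fewer than $m$ coefficients from $\cN$, and these coefficients are regular paths. By the induction hypothesis and Lemma \ref{L:prod}, the function $\varphi^s(W)=\varphi^s(W-W_s)$ is locally absolutely continuous, with derivative
\[
\tau(\partial_sW)-\tau(\partial_sW_s)-\tau(\Lambda^s\dot W_s)=\tau(\partial_sW).\qedhere
\]
\end{proof}

\subsection{Slow rotation}

\begin{lemma}\label{L:rot}
In the setting of Lemma \ref{L:amalg}, let $h\in\cN^n$ be self-adjoint and $T>0$. Put $f(t)=\max(1-t/T,0)$ and $w_k(t)=\exp(\ii f(t)h_k)$. Then $\rho'_t=\Ad w(t)\circ\rho_t$ has the drift
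\[
b'_k(t)=w_k(t)b_k(t)w_k(t)^*+\dot f(t)h_k.
\]
\end{lemma}
\begin{proof}
We put primes on the objects attached to $\rho'$. By (F), for fixed $s$ we may compute them with $v'_k=w_k(s)v_kw_k(s)^*$ in place of $v_k$. Then $\Lambda'^sP=\Lambda^sP_s$, where $P_s$ is obtained from $P$ by replacing each $a[t]$, for $a\in\cA_k$ and $k\le n$, with $w_k(s\wedge t)a[t]w_k(s\wedge t)^*$. By Lemmas \ref{L:prod} and \ref{L:amalg},
\[
\frac d{ds}\varphi'^s(P)=\tau(\partial_sP_s)+\tau(\Lambda^s\dot P_s).
\]
By \eqref{E:der}, the first term is $\tau(\partial'_{s,\,wbw^*}P)$.

The second term is $\dot f(s)$ times the derivative at $\epsilon=0$ of the trace of $\Lambda'^sP$, after each $v'_k(t-s)$ has been replaced with $e^{\ii\epsilon h_k}v'_k(t-s)$. By (F), this trace is unchanged if we use $v'_k(t-s)e^{\ii\epsilon h_k}$ instead. Hence the second term is $\tau(\partial'_{s,\,\dot fh}P)$.
\end{proof}

\subsection{The cost of a transition}
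For couplings $\sigma,\sigma'$ and $T>0$, put
\[
K_T(\sigma,\sigma')=\inf\Big\{\frac12\int_0^T\|b\|_2^2\,dt\ \Big|\ \text{$\rho$ has drift $b$, $\rho_0\sim\sigma$, $\rho_T\sim\sigma'$}\Big\}.
\]
Let $D(\sigma,\tilde\sigma)$ be the infimum of $\|h\|_2$ over all $\rho\sim\sigma$, in any tracial $W^*$-algebra $\cN$, and all self-adjoint $h\in\cN^n$ such that $\Ad e^{\ii h}\circ\rho\sim\tilde\sigma$. Clearly $D$ is symmetric.

\begin{proposition}\label{P:cost}
For all couplings the following hold.
\begin{itemize}
\item[(1)] $K_t(\sigma,L_t\sigma)=0$.
\item[(2)] $K_{T+T'}(\sigma,\sigma'')\le K_T(\sigma,\sigma')+K_{T'}(\sigma',\sigma'')$.
\item[(3)] $K_T(\tilde\sigma,\sigma')^{1/2}\le K_T(\sigma,\sigma')^{1/2}+D(\sigma,\tilde\sigma)/\sqrt{2T}$.
\item[(4)] $D(\sigma,\tilde\sigma)\le\pi\sqrt n$.
\item[(5)] $K_T(\sigma,\sigma')=\inf\{\cI_\sigma(\varphi)\mid\rho_T\sim\sigma'\}$.
\end{itemize}
\end{proposition}
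\begin{proof}
(1) The process $\Ad u(t)\circ\rho$ has drift $0$.

(2) Let $\rho$ in $\cM$ and $\rho'$ in $\cM'$ have drifts $b$ and $b'$, and suppose that $\rho_T$ and $\rho'_0$ have the same distribution. Amalgamate $\cM$ and $\cM'$ by identifying $\rho_T$ with $\rho_0'$. Consider the process equal to $\rho_t$ for $t\le T$ and to $\rho'_{t-T}$ for $t\ge T$. We claim that $b$ on $[0,T]$, followed by $b'(\,\cdot-T)$, is a drift for it. On $[0,T]$, the required identity is \eqref{E:D} for $\rho$. On $[T,\infty)$, the letters of time at most $T$ are constants from $\cM$, so Lemma \ref{L:amalg} applies to $\rho'$ with $\cN=\cM$.

(3) Apply Lemma \ref{L:rot}. It changes the initial distribution from $\sigma$ to $\tilde\sigma$ and does not change $\rho_T$. Then use the triangle inequality in $L^2([0,T];L^2(\cM)^n)$ for the enlarged algebra.

(4) Realize $\sigma$ and $\tilde\sigma$ in their free product amalgamated over $\cA_{n+1}$. Two trace-preserving embeddings of the same algebra become unitarily conjugate in an HNN extension, which is again tracial \cite{U0}. Apply this for each $k\le n$, and write the resulting unitaries as $e^{\ii h_k}$ with $\|h_k\|_\infty\le\pi$.

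(5) By the construction in (2), a process can be continued after time $T$ with drift $0$. The claim now follows from Proposition \ref{P:energy}.
\end{proof}

By (1), (2) and $L_t\fr=\fr$, the function $T\mapsto K_T(\fr,\sigma)$ is non-increasing. We put
\[
K(\sigma):=\lim_{T\to\infty}K_T(\fr,\sigma)=\inf_{T>0}K_T(\fr,\sigma).
\]
By (1) and (3) we have $K_t(\sigma,L_t\tilde\sigma)\le D(\sigma,\tilde\sigma)^2/(2t)$. Hence (2) gives
\begin{equation}\label{E:Harnack}
K(L_t\tilde\sigma)\le K(\sigma)+\frac{D(\sigma,\tilde\sigma)^2}{2t}.
\end{equation}

\begin{theorem}\label{T:A}
For all couplings $\sigma_0$ and $\sigma$,
\[
\cJ_{\sigma_0}(\sigma)=\cJ_{\sigma_0,\infty}(\sigma)=i^{**}(\sigma)=\sup_{O\ni\sigma}\ \inf_{\sigma'\in O}K(\sigma').
\]
Thus $i^{**}$ is the lower semicontinuous envelope of $K$. Moreover, the $\limsup$ over $T$ in the definition of $\cJ_{\sigma_0}$ is a limit.
\end{theorem}
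\begin{proof}
By Propositions \ref{P:energy} and \ref{P:cost}(5), the infimum in the definition of both $\cJ_{\sigma_0}$ and $\cJ_{\sigma_0,\infty}$ is
\[
k_T(\sigma_0,O):=\inf_{\sigma'\in O}K_T(\sigma_0,\sigma').
\]
By Proposition \ref{P:cost}(3),(4), each of $k_T(\sigma_0,O)^{1/2}$ and $k_T(\fr,O)^{1/2}$ exceeds the other by at most $\pi\sqrt{n/(2T)}$. Finally, $k_T(\fr,O)$ decreases to $\inf_OK$ as $T\to\infty$.
\end{proof}

\section{Time reversal and Voiculescu's free mutual information}

\subsection{Liberation gradients}
For $k\le n$, let $\delta_k:\fP\to\fP\otimes\fP$ be the derivation with $\delta_ka=a\otimes1-1\otimes a$ on $\cA_k$ and $\delta_k=0$ on the other algebras. The \emph{liberation gradient} of a coupling $\sigma$ is the vector $j_k\in L^2(\mathfrak A,\sigma)$, if there is one, such that
\begin{equation}\label{E:j}
\tau(j_ky)=(\tau\otimes\tau)(\delta_ky)\qquad(y\in\fP).
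\end{equation}
It satisfies $j_k^*=-j_k$ and $\tau(j_k)=0$. Following Voiculescu \cite{V}, put
\[
\Phi(\sigma)=\sum_{k=1}^n\|j_k\|_2^2,\qquad i^*(\sigma)=\frac12\int_0^\infty\Phi(L_t\sigma)\,dt,
\]
where $\Phi(\sigma)=+\infty$ if some $j_k$ does not exist. For $n=1$ this is his $i^*(\cA_1,\cA_2)$. For $n\ge2$ the last algebra is kept fixed, as it is for $i^{**}$; taking $\cA_{n+1}=\mathbb C$ gives the version in which all algebras move.

By duality,
\begin{equation}\label{E:dual}
\Phi(\sigma)=\sum_{k=1}^n\ \sup_{y\in\fP}\big\{2\operatorname{Re}(\sigma\otimes\sigma)(\delta_ky)-\sigma(y^*y)\big\}.
\end{equation}
Hence $\Phi$ is lower semicontinuous, and so is $i^*$ by Fatou's lemma.

The relation \eqref{E:j} persists when we adjoin an algebra $\mathcal L$ that is free from the coupling and set $\delta_k\mathcal L=0$. Indeed, on an alternating product of centered elements of $\fP$ and $\mathcal L$, both sides vanish by freeness unless the product is a single element of $\fP$.

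\subsection{The reversed liberation process}

\begin{proposition}\label{P:rev}
We have $K_T(L_T\sigma,\sigma)\le\frac12\int_0^T\Phi(L_r\sigma)\,dr$.
\end{proposition}
\begin{proof}
Let $x_0\sim\sigma$ and $x_r=\Ad u(r)\circ x_0$. Put $\rho_t=x_{T-t}$ for $t\le T$, and continue after time $T$ by a new free liberation. Then $\varphi^0=(L_T\sigma)^{\mathrm{lib}}$, and $\varphi^s$ is constant for $s\ge T$.

Fix a word $P=a_1[t_1]\cdots a_m[t_m]$ with $a_l\in\cA_{k_l}$. Let $s_-<s_+$ be consecutive points of $\{0,T,t_1,\dots,t_m\}\cap[0,T]$. Let $s\in(s_-,s_+)$ and $r=T-s$. Then
\[
\Lambda^sP=\prod_{l=1}^m g_l\,x_r(a_l)\,g_l^*,
\]
where $g_l=1$ if $k_l=n+1$, and otherwise
\[
g_l=\begin{cases}
u_{k_l}(T-t_l)u_{k_l}(r)^*&(t_l\le s_-;\text{ a \emph{past} letter}),\\
v_{k_l}(t_l-s)&(t_l\ge s_+;\text{ a \emph{future} letter}).
\end{cases}
\]
The $g_l$ generate an algebra free from $x_r$.

For a past letter, write $g_l=g_l'\cdot u_{k_l}(T-s_-)u_{k_l}(r)^*$; the last factor is an increment of duration $\alpha=s-s_-$. For a future letter, write $g_l=g_l'\cdot v_{k_l}(\beta)$ with $\beta=s_+-s$. The family $(g'_l)$, the two families of increments, and $x_r$ are free, and the distribution of $(g_l')$ does not depend on $s$. Thus $\varphi^s(P)=F(r,\alpha,\beta)$ for a function $F$ of three independent variables. It is smooth, being a polynomial in moments of free unitary Brownian motions.

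To differentiate $F$, attach two \emph{slots} to each letter $x_r(a_l)$ with $k_l\le n$. One is immediately to its left and has sign $\epsilon=+1$. The other is immediately to its right and has sign $\epsilon=-1$. Both have color $k_l$. Two slots $p,q$ cut the cyclic word $\Lambda^sP$ into two arcs, one of which is empty if $p=q$. Let $c_{pq}$ be the product of the traces of these arcs. For sets of slots $S',S''$, put
\[
Q(S',S'')=\sum\epsilon_p\epsilon_q\,c_{pq},
\]
where the sum is over $p\in S'$ and $q\in S''$ of the same color.

Suppose that we insert $z_k(\theta)^{\epsilon_p}$ at each slot $p\in S'$ of color $k$, where $z$ is a new free unitary Brownian motion. Recall the equation $dz_k=\ii\,dB_k\,z_k-\frac12z_k\,d\theta$ and the free It\^o rule $dB_k\,y\,dB_l=\delta_{kl}\tau(y)\,d\theta$ \cite{Bi}. They show that the derivative of the trace at $\theta=0$ is $-\frac12Q(S',S')$.

Let $S_-$ and $S_+$ be the sets of slots of the past and the future letters, and $S=S_-\cup S_+$. Increasing $r$, $\alpha$ or $\beta$ amounts, in distribution, to such an insertion at $S$, $S_-$ or $S_+$, respectively. Therefore
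\begin{align*}
\frac d{ds}\varphi^s(P)&=-F_r+F_\alpha-F_\beta\\
&=\tfrac12Q(S,S)-\tfrac12Q(S_-,S_-)+\tfrac12Q(S_+,S_+)=Q(S,S_+).
\end{align*}

Suppose now that $\Phi(L_r\sigma)<\infty$, and let $j_k$ be the liberation gradients of $x_r$. For a slot $q$ of color $k$, let $W_q$ be the cyclic word $\Lambda^sP$ read starting from $q$. By \eqref{E:j}, with the free algebra of the $g_l$ adjoined,
\[
\tau(j_kW_q)=-\sum_{p\in S\text{ of color }k}\epsilon_p\,c_{pq}.
\]
On the other hand, \eqref{E:der} reads $\tau(\partial_{s,b}P)=\ii\sum_{q\in S_+}\epsilon_q\tau(b_{k(q)}W_q)$, where $k(q)$ is the color of $q$. Hence
\[
\frac d{ds}\varphi^s(P)=\tau(\partial_{s,b}P)\qquad\text{with } b_k=\ii j_k=b_k^*.
\]
This identity is linear in $P$. So for every $P=P^*$ and all but finitely many $s<T$, \eqref{E:G} gives
\[
\frac d{ds}\varphi^s(P)\le\tfrac12\Phi(L_{T-s}\sigma)+\tfrac12\|G_sP\|_2^2.
\]
Since $s\mapsto\varphi^s(P)$ is continuous and piecewise smooth, integration gives $\cI_{L_T\sigma}(\varphi)\le\frac12\int_0^T\Phi(L_r\sigma)\,dr$. Now apply Proposition \ref{P:cost}(5).
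\end{proof}

\begin{theorem}\label{T:B}
For every coupling, $i^{**}\le K\le i^*$.
\end{theorem}
\begin{proof}
The first inequality follows from Theorem \ref{T:A}. By Propositions \ref{P:cost}(3),(4) and \ref{P:rev},
\[
K_T(\fr,\sigma)^{1/2}\le i^*(\sigma)^{1/2}+\pi\sqrt{n/(2T)}.
\]
Let $T\to\infty$.
\end{proof}

\section{Generic failure of equality}

In this section $n=1$, the algebras $A=\cA_1$ and $B=\cA_2$ are diffuse, and $\delta=\delta_1$.

\subsection{Ergodic averages}
For unitaries $a,d$ and an element $x$ of a tracial $W^*$-algebra, put
\[
\mathsf{E}(a,x,d)=\lim_{m\to\infty}\frac1m\sum_{l=1}^ma^l\,x\,d^{-l}.
\]
The limit exists in $L^2$ by the mean ergodic theorem, and its operator norm is at most $\|x\|_\infty$.

\begin{lemma}\label{L:avg}
Let $a,d,w\in\cM$ be unitaries with $a$ Haar, and let $z$ be a unitary free from $\cM$. Then
\[
\mathsf E(zwaw^*z^*,1,d)=\tau(z^*)\,zw\,\mathsf E(a,w^*,d).
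\]
\end{lemma}
\begin{proof}
The left side is $zw\,\mathsf E(a,w^*z^*,d)$. Put $z^\circ=z^*-\tau(z^*)1$. By freeness and the orthogonality of the $a^l$, the vectors $a^lw^*z^\circ d^{-l}$ are pairwise orthogonal. They are also bounded, so their averages tend to $0$.
\end{proof}

The next lemma says that the liberation gradient treats the modulus of an ergodic average as if it belonged to $B$.

\begin{lemma}\label{L:test}
Let $A,B\subset\cM$ realize a coupling $\sigma$. Let $a\in A$ be a Haar unitary, $d\in B$ a unitary, and $Z=\mathsf E(a,1,d)$. Let $s\in A$ and $f\in W^*(Z^*Z)$ be self-adjoint unitaries of trace zero with $\|[s,f]\|_2\le\kappa$, where $0<\kappa\le1$. Then $\Phi(\sigma)\ge1/(4\kappa^2)$.
\end{lemma}
\begin{proof}
We may assume that the liberation gradient $j$ exists. Put $Z_m=\frac1m\sum_{l=1}^ma^ld^{-l}$. Then
\[
\delta Z_m=R_m-1\otimes Z_m,\qquad\delta Z_m^*=Z_m^*\otimes1-R'_m,
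\]
where $R_m=\frac1m\sum_l a^l\otimes d^{-l}$ and $R_m'=\frac1m\sum_l d^l\otimes a^{-l}$. Both have $L^2$-norm $m^{-1/2}$. In $\delta(Z_m^*Z_m)$ the two terms $\pm Z_m^*\otimes Z_m$ cancel, so $\|\delta(Z_m^*Z_m)\|_2\le2m^{-1/2}$. It follows that $\|\delta\,p(Z_m^*Z_m)\|_2\to0$ for every polynomial $p$.

Consequently, \eqref{E:j} holds for words in $s$ and $p(Z^*Z)$, if $\delta$ is computed by the rule $\delta\,p(Z^*Z)=0$. By bounded strong approximation, it then holds for words in $s$ and $f$ with $\delta f=0$.

Take $y=sfsf-fsfs$. We have
\begin{align*}
\delta(sfsf)&=s\otimes fsf-1\otimes sfsf+sfs\otimes f-sf\otimes sf,\\
\delta(fsfs)&=fs\otimes fs-f\otimes sfs+fsfs\otimes1-fsf\otimes s.
\end{align*}
Since $\tau(s)=\tau(f)=0$, this gives
\[
\tau(jy)=-2\big(\tau(sfsf)+\tau(sf)^2\big).
\]
Here $\tau(sf)$ is real, and $\tau(sfsf)=1-\frac12\|[s,f]\|_2^2\ge\frac12$. So $|\tau(jy)|\ge1$. Also $\|y\|_2\le2\|sfsf-1\|_2=2\|[s,f]\|_2\le2\kappa$. The Cauchy--Schwarz inequality finishes the proof.
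\end{proof}

\subsection{The two-sheet perturbation}

\begin{proposition}\label{P:key}
For every coupling $\sigma$ there are couplings $\sigma_\varepsilon$, $0<\varepsilon<1/64$, with the following properties.
\begin{itemize}
\item[(1)] $\sigma_\varepsilon\to\sigma$ as $\varepsilon\to0$.
\item[(2)] $K(\sigma_\varepsilon)\le K(\sigma)+\varepsilon/2$.
\item[(3)] $i^*(\sigma_\varepsilon)\ge\frac1{512}\log\frac1{64\varepsilon}$.
\item[(4)] The von Neumann algebra generated by $\sigma_\varepsilon$ contains a self-adjoint unitary $f_\varepsilon$ such that $\|[f_\varepsilon,x]\|_2\to0$ and $\tau(f_\varepsilon x)\to0$ as $\varepsilon\to0$, for every $x\in\fP$.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Construction.} Put $\sigma'=L_\varepsilon\sigma$. By \eqref{E:Harnack}, $K(\sigma')\le K(\sigma)$.

Choose Haar unitaries $a\in A$ and $d\in B$. The unitary operator $\xi\mapsto a\xi d^*$ on $L^2(\mathfrak A,\sigma')$ has at most countably many eigenvalues. After multiplying $d$ by a scalar of modulus one, we may therefore assume that
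\begin{equation}\label{E:zero}
\mathsf E(a,1,d)=0\quad\text{in the coupling }\sigma'.
\end{equation}

Let $(A_1,B_1)$ in $\cM_1$ realize $\sigma'$, and let $(A_2',B_2)$ in $\cM_2$ realize $\sigma$. Copies of $a$ and $d$ carry the same labels as their algebras. Form the amalgamated free product of $\cM_1$ and $\cM_2$ in which the Haar unitaries $a_1$ and $d_2$ are identified. Adjoin a free unitary $u=u(\varepsilon)$, and call the result $\cN$. Put $A_2=uA_2'u^*$. Then $(A_2,B_2)$ also realizes $\sigma'$.

Embed $A$ and $B$ diagonally in $M_2(\cN)$, using the first copies in the first entry and the second copies in the second. This is again a realization of $\sigma'$, with $a=\mathrm{diag}(a_1,a_2)$ and $d=\mathrm{diag}(d_1,d_2)$. Put
\[
w=\begin{pmatrix}\cos\varepsilon&-\sin\varepsilon\\ \sin\varepsilon&\cos\varepsilon\end{pmatrix},\qquad
f=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]
Let $\tilde\sigma$ be the coupling $(wAw^*,B)$, and define $\sigma_\varepsilon=L_\varepsilon\tilde\sigma$. For $t>0$, the coupling $L_t\tilde\sigma$ is realized by $(v(t)wAw^*v(t)^*,B)$, where $v$ is free from $M_2(\cN)$, and
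\begin{equation}\label{E:close}
\|v(t)w-1\|_2\le\sqrt t+\varepsilon.
\end{equation}

\emph{Proof of (1) and (2).} By \eqref{E:close}, $\sigma_\varepsilon(x)-\sigma'(x)\to0$ for each $x\in\fP$. Since $L_\varepsilon\sigma\to\sigma$, we get (1). We have $w=e^{\ii h}$ with $\|h\|_2=\varepsilon$, so $D(\sigma',\tilde\sigma)\le\varepsilon$. Hence \eqref{E:Harnack} gives (2).

\emph{Recovering $f$.} We compute $Y=\mathsf E(a,w^*,d)$ entry by entry. The diagonal entries vanish by \eqref{E:zero}. Since $a_1=d_2$, the $(1,2)$ entry is $\sin\varepsilon$. The $(2,1)$ entry is $-(\sin\varepsilon)\,y$, where by Lemma \ref{L:avg}
\[
y=\mathsf E(ua_2'u^*,1,d_1)=e^{-\varepsilon/2}\,u\,\mathsf E(a_2',1,d_1).
\]
In particular $\|y\|_\infty\le e^{-\varepsilon/2}<1$. By Lemma \ref{L:avg} again, the ergodic average in the coupling $L_t\tilde\sigma$ is
\[
Z_t=\mathsf E(v(t)waw^*v(t)^*,1,d)=e^{-t/2}\,v(t)\,w\,Y.
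\]
Therefore
\[
Z_t^*Z_t=e^{-t}\sin^2\varepsilon\begin{pmatrix}y^*y&0\\0&1\end{pmatrix}.
\]
As $\|y\|_\infty<1$, it follows that $f\in W^*(Z_t^*Z_t)$ for every $t>0$.

\emph{Proof of (3).} Let $s\in A$ be a self-adjoint unitary of trace zero. Its diagonal copy commutes with $f$. So for $\varepsilon\le t\le1/64$, \eqref{E:close} gives
\[
\|[v(t)wsw^*v(t)^*,f]\|_2\le4(\sqrt t+\varepsilon)\le8\sqrt t\le1.
\]
By Lemma \ref{L:test}, $\Phi(L_t\tilde\sigma)\ge1/(256t)$ for these $t$. Since $i^*(\sigma_\varepsilon)=\frac12\int_\varepsilon^\infty\Phi(L_t\tilde\sigma)\,dt$, we obtain (3).

\emph{Proof of (4).} Take $f_\varepsilon=f$, which lies in the algebra generated by $\sigma_\varepsilon$. By \eqref{E:close}, the image of $x\in\fP$ in the realization of $\sigma_\varepsilon$ is within $O(\sqrt\varepsilon)$, in $L^2$, of a matrix $\mathrm{diag}(x_1,x_2)$ with $\tau(x_1)=\tau(x_2)=\sigma'(x)$. This matrix commutes with $f$ and is orthogonal to it.
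\end{proof}

\subsection{The main theorem}
We say that a tracial $W^*$-algebra has \emph{property $\Gamma$} if it contains an asymptotically central sequence of self-adjoint contractions $p_m$ with $\|p_m\|_2\to1$ and $p_m\to0$ weakly. For a II$_1$ factor this is the usual notion.

\begin{theorem}\label{T:C}
Let $A$ and $B$ be diffuse and let $c>0$. Let $X_c$ be the closure of the set of couplings with $K<c$. Then
\[
\{i^{**}<c\}\subseteq X_c\subseteq\{i^{**}\le c\}.
\]
Moreover, $X_c$ contains a dense $G_\delta$ subset of couplings that have $i^*=+\infty$ and generate an algebra with property $\Gamma$.
\end{theorem}
\begin{proof}
The inclusions follow from Theorem \ref{T:A}. The space $X_c$ is compact and metrizable, and it contains $\fr$.

Choose a countable set $\{x_1,x_2,\dots\}\subset\fP$ that is a $*$-algebra over $\mathbb Q+\ii\mathbb Q$ and contains a $\sigma$-weakly dense subset of each of $A$ and $B$. Let $U_m$ be the set of couplings $\sigma$ such that $i^*(\sigma)>m$ and some self-adjoint contraction $p\in\mathfrak A$ satisfies
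\[
\sigma(p^2)>1-\frac1m,\qquad \|[p,x_l]\|_{2,\sigma}<\frac1m,\qquad|\sigma(px_l)|<\frac1m\qquad(l\le m).
\]
The set $U_m$ is open, because $i^*$ is lower semicontinuous.

Suppose $K(\sigma)<c$. By Proposition \ref{P:key}, and the Kaplansky density theorem applied to $f_\varepsilon$, we have $\sigma_\varepsilon\in U_m\cap X_c$ for all small $\varepsilon$, and $\sigma_\varepsilon\to\sigma$. So $U_m\cap X_c$ is dense in $X_c$. By Baire's theorem, $\bigcap_mU_m\cap X_c$ is dense in $X_c$, and each of its elements has both required properties.
\end{proof}

Together with Theorem \ref{T:A}, this gives a negative answer to (Q2) of \cite{U2} for every choice of initial state. It also shows that no positive upper bound on $i^{**}$, however small, rules out property $\Gamma$.

\begin{remark}\label{R:emb}{\rm
The construction in Proposition \ref{P:key} uses only matrix amplification, free products, and amalgamation over an abelian algebra. These preserve Connes-embeddability \cite{BDJ}. The embeddable couplings also form a closed set. So if $A$ and $B$ are embeddable, the same Baire argument works in the closure of the set of embeddable couplings with $K<c$. In particular, there are embeddable couplings with $i^{**}\le c$ and $i^*=+\infty$.}
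\end{remark}

\begin{corollary}\label{C:fd}
For every $c>0$ there is a Connes-embeddable coupling of two finite-dimensional abelian algebras with $i^{**}<c$ and $i^*>1/c$.
\end{corollary}
\begin{proof}
Let $A=B=L^\infty[0,1]$, and apply Proposition \ref{P:key} to $\fr$. For small $\varepsilon$, the coupling $\sigma_\varepsilon$ is embeddable and satisfies $K<c$ and $i^*>1/c$.

Restrict it to the dyadic subalgebras of level $m$. A drift of a process is also a drift of its restriction, so $i^{**}\le K<c$ for the restricted coupling. By \eqref{E:dual} and bounded $L^2$-approximation of the letters, the Fisher informations of the restrictions of $L_t\sigma_\varepsilon$ increase to $\Phi(L_t\sigma_\varepsilon)$ as $m\to\infty$. By monotone convergence, $i^*>1/c$ for large $m$.
\end{proof}

\section{Orbital free entropy and approximating sequences}

By \cite[Proposition 4.2]{U2}, a full large deviation principle for the matrix liberation process, with a rate function depending only on $\sigma_0$, would make $\orb(\sigma\,|\,\Xi)$ the same for all sequences $\Xi$ converging to $\sigma_0$. We show that this conclusion fails for self-couplings of every non-hyperfinite algebra.

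Let $\cA$ be a Connes-embeddable algebra generated by self-adjoint elements $X_1,\dots,X_r$ of norm at most $R$. Take $n=1$ and $\cA_1=\cA_2=\cA$. A \emph{model} is a sequence $\Theta(N)=(\theta_j(N))_{j=1}^r$ of self-adjoint $N\times N$ matrices of norm at most $R$ that converges in distribution to $(X_j)$.

Let $\Xi=(\Xi_1,\Xi_2)$ be a pair of models, and let $\nu_N$ be the Haar measure on $\mathrm U(N)$. Recall from \cite[section 3]{U2} that
\[
\orb(\sigma\,|\,\Xi)=\inf_{O\ni\sigma}\ \limsup_{N\to\infty}\frac1{N^2}\log\nu_N\{U\mid (U\Xi_1(N)U^*,\Xi_2(N))\text{ has distribution in }O\}.
\]
Conjugating $\Xi_1(N)$ by unitaries does not change this number. By asymptotic freeness, these unitaries can be chosen so that $\Xi$ converges to $\fr$. Put
\[
\Delta(\Theta(N),\Theta'(N))=\min_{U\in\mathrm U(N)}\max_j\|U\theta_j(N)U^*-\theta_j'(N)\|_2.
\]
The next lemma is the version of Jung's theorem \cite{Ju} that we need, valid for all large $N$.

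\begin{lemma}\label{L:Jung}
Let $\Theta$ be a model. If $\cA$ is not hyperfinite, there are a model $\Theta'$ and $\gamma>0$ such that $\Delta(\Theta(N),\Theta'(N))\ge\gamma$ for all large $N$.
\end{lemma}
\begin{proof}
Let $\Theta_k(N)$ be the direct sum of $\lfloor N/k\rfloor$ copies of $\Theta(k)$, padded with zeros. Put $\gamma_k=\liminf_N\Delta(\Theta(N),\Theta_k(N))$. In a suitable matrix ultraproduct, there are unital trace-preserving embeddings $\pi$ of $\cA$ and $\iota$ of $M_k$ with
\[
\|\pi(X_j)-\iota(\theta_j(k))\|_2\le\gamma_k\qquad(1\le j\le r).
\]
The conditional expectations onto their ranges give normal, unital, trace-preserving, completely positive maps $\cA\to M_k\to\cA$. Their composition moves each polynomial $p(X)$ by at most $C_p\gamma_k$ in $L^2$.

If $\liminf_k\gamma_k=0$, then $\cA$ is semidiscrete, and hence hyperfinite by Connes' theorem \cite{Co}. Therefore $\gamma_k\ge2\gamma$ for some $\gamma>0$ and all large $k$. Take $\Theta'(N)=\Theta_{k(N)}(N)$, where $k(N)\to\infty$ slowly enough.
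\end{proof}

\begin{theorem}\label{T:D}
The following are equivalent.
\begin{itemize}
\item[(1)] $\cA$ is hyperfinite.
\item[(2)] For every coupling $\sigma$, the value $\orb(\sigma\,|\,\Xi)$ is the same for all $\Xi$ converging to $\fr$.
\end{itemize}
If $\cA$ is not hyperfinite, there is a sequence $\Xi$ converging to $\fr$ such that the matrix liberation process starting at $\Xi$ satisfies no large deviation principle with speed $N^2$.
\end{theorem}
\begin{proof}
The implication (1) $\Rightarrow$ (2) is \cite[Lemma 4.2]{HMU}. Suppose that $\cA$ is not hyperfinite, and take $\Theta,\Theta',\gamma$ as in Lemma \ref{L:Jung}.

We use two known estimates. First, for each $t>0$, the density $p_{N,t}$ of the unitary Brownian motion $U_N(t)$ with respect to $\nu_N$ lies between $e^{-C_tN^2}$ and $e^{C_tN^2}$ for large $N$ \cite[section 2]{U2}. Second, an operator norm ball of fixed radius in $\mathrm U(N)$ has Haar measure at least $e^{-CN^2}$ \cite{Sz}.

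Let $\sigma$ be the distribution of $(v(t)Xv(t)^*,X)$, where $t>0$ satisfies $2R\sqrt t<\gamma$. Since $\|v(t)X_jv(t)^*-X_j\|_2<\gamma$ for all $j$, we have $\orb(\sigma\,|\,(\Theta',\Theta))=-\infty$. On the other hand, $(U_N(t)\Theta(N)U_N(t)^*,\Theta(N))$ converges in distribution to $\sigma$ almost surely \cite[Corollary 5.9]{U1}. The upper bound on $p_{N,t}$ then gives $\orb(\sigma\,|\,(\Theta,\Theta))\ge-C_t$. After conjugating the first models so that both pairs converge to $\fr$, we see that (2) fails.

Now let $\Xi(N)$ be the conjugated version of $(\Theta(N),\Theta(N))$ for even $N$, and of $(\Theta'(N),\Theta(N))$ for odd $N$. For a process, let $\ell$ be the maximum over $j$ of the $L^2$-distance between the two copies of $X_j$ at time $1$. This is a continuous function of the distribution of the process. Put $G=\{\ell<\gamma\}$ and $F=\{\ell\le\gamma/2\}\subset G$.

For large odd $N$, the open set $G$ has probability $0$. For large even $N$, the two estimates above show that the closed set $F$ has probability at least $e^{-C'N^2}$. A large deviation principle with rate function $I$ would give $\inf_GI=+\infty$ by the lower bound and $\inf_FI\le C'$ by the upper bound. This is impossible, since $F\subset G$.
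\end{proof}

\end{document}
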